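\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\one}{\mathbf{1}}

\title{A 1.567-Competitive Randomized Algorithm under Explorable Uncertainty: Minimum Spanning Trees and Matroid Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimization problems often come with estimated data that can be made exact at a cost. In the minimum spanning tree problem under explorable uncertainty, each edge weight lies in a known interval, a query reveals it, and the goal is to identify a minimum spanning tree with few queries. The optimal deterministic competitive ratio is $2$. For randomized algorithms, the published bounds on general graphs have been $3/2$ and $1+1/\sqrt2\approx1.707$ since 2015. We give a polynomial-time randomized algorithm with competitive ratio $2-\sqrt3/4<1.567$ for unit query costs, on all graphs and all matroids. This removes two thirds of the gap, although it does not determine the optimal ratio. The guarantee is also below $e/(e-1)\approx1.582$, the optimal ratio for the online vertex cover problem on which the previous algorithm is based. Our algorithm queries tree edges in random order and abandons a batch of queries as soon as an answer removes the reason for it. A supermodularity argument shows that the cost of these batches is covered by queries that the same procedure saves on the dual matroid.
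\end{abstract}

\section{Introduction}

In applications such as network design, the cost of a link is first estimated and only later, if necessary, measured. Measurements are expensive, and many are unnecessary, because a link can often be accepted or rejected from its estimate alone. The model of \emph{explorable uncertainty}~\cite{Kah91,EH15} captures this situation. Each weight lies in a given interval, and an algorithm queries weights one at a time until it can name an optimal solution. It is compared with the smallest set of queries that would have sufficed for the same weights.

The minimum spanning tree problem is among the most studied problems in this model. Erlebach, Hoffmann, Krizanc, Mihal\'ak and Raman~\cite{EHK+08} proved that the optimal deterministic competitive ratio is $2$. Megow, Mei{\ss}ner and Skutella~\cite{MMS17} obtained the randomized ratio $1+1/\sqrt2$, against a lower bound of $3/2$. The lower bound has since been matched on cactus graphs~\cite{MC24} and on graphs whose blocks have cycle rank at most two~\cite{Gha26}. The latter paper, from November 2026, still lists $1+1/\sqrt2$ as the best ratio on general graphs. We study the question: \emph{How close to $3/2$ can a randomized algorithm get on an arbitrary graph?} Our \textbf{main contributions} are as follows.

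\begin{enumerate}
\item \emph{An improved guarantee:} We give an algorithm, \textbf{R}andom-\textbf{O}rder \textbf{S}earch with \textbf{E}arly stopping (\textbf{ROSE}), whose expected number of queries is at most $2-\sqrt3/4<1.567$ times the optimum. There is no additive term, and the result holds for minimum-weight bases of every matroid.

\item \emph{A bound on the cost of early stopping:} A random search for one hidden item ends halfway on average. We prove a form of this fact for overlapping searches whose extent depends on earlier answers (Lemma~\ref{lem:buy}).

\item \emph{A joint analysis of cycles and cuts:} ROSE works either cycle by cycle or cut by cut, according to a fair coin. We show that the two procedures see compatible bipartite graphs. The main term in the cost of one then cancels against a saving of the other.
\end{enumerate}

Section~\ref{sec:background} reviews the existing approach and motivates ours. Section~\ref{sec:model} defines the problem, Section~\ref{sec:algorithm} presents the algorithm, and Section~\ref{sec:analysis} analyzes it. Sections~\ref{sec:related} and~\ref{sec:discussion} cover related work and open questions. All proofs are in Appendix~\ref{app:proofs}.

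\section{Background and Approach}
\label{sec:background}

\subsection{Existing Algorithms}

The randomized algorithm of~\cite{MMS17} starts from a tree that is minimum for both the lower and the upper interval limits. It inserts the other edges in order of increasing lower limit. Each inserted edge $f$ closes a cycle, and the algorithm must query either $f$ or all tree edges on that cycle whose intervals reach above the lower limit of $f$. Borrowing the language of ski rental~\cite{KMMO94}, we call the first option \emph{renting}, because it serves one cycle. We call the second \emph{buying}, because tree edges may recur in later cycles.

These choices form an online vertex cover problem in a bipartite graph. The algorithm of~\cite{MMS17} handles it by water-filling with a budget $\alpha$, which gives the ratio $1+\max\{\alpha,1/(2\alpha)\}$. Ordinary online bipartite vertex cover has optimal ratio $e/(e-1)$~\cite{WW15}. The query problem has a further difficulty: an answer can force a query on the other side, so that the algorithm pays for both renting and buying.

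\subsection{Our Approach}

Consider a path of $n$ tree edges whose ends are joined by $m$ parallel edges. Suppose that one path edge is heavy enough to force all $m$ parallel edges to be queried, and that those $m$ queries suffice. Then every query on the path is wasted. We limit this waste in three ways.

\begin{enumerate}
\item \emph{Buy in random order and stop early.} The heavy edge is found after about $n/2$ queries, and there is no reason to continue.
\item \emph{Rent only while a matching exists.} Each rented edge is assigned to a tree edge on its cycle. A tree edge accepts one or two rentals, and $b\approx1.134$ on average.
\item \emph{Flip a coin between the matroid and its dual.} In the dual, path edges are rented and parallel edges are bought.
\end{enumerate}

For the ratio $1+b/2$, the two outcomes of the coin may waste $bm$ queries in total. The dual run wastes at most $\min\{n,bm\}$ in expectation, which leaves $(bm-n)^+$ for the primal run. We choose the probability of buying so that a search of half the path fits this allowance. This example is only motivation. The analysis must handle arbitrary overlaps between cycles, many heavy edges, and changes to the tree.

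\section{Problem Formulation}
\label{sec:model}

An instance consists of a matroid $M$ on a ground set $E$, given by an independence oracle, and a set $I_e$ for each $e\in E$ that contains the unknown weight $w_e$. As is standard, $I_e$ is a bounded open interval $(\ell_e,u_e)$ or a singleton. With closed intervals, no constant ratio is possible~\cite{EHK+08}. Spanning trees are the bases of a graphic matroid. We write $C(f,T)$ for the fundamental circuit of $f$ with respect to a basis $T$, and $y^+=\max\{y,0\}$.

\paragraph{Certificates.}
A query to $e$ reveals $w_e$ at cost one. A set $Q\subseteq E$ is a \emph{certificate} if some basis has minimum weight for every vector in $\prod_e I_e$ that agrees with $w$ on $Q$. Let $\OPT$ be the smallest size of a certificate. An algorithm must always query a certificate and return a corresponding basis. It is \emph{$c$-competitive} if it makes at most $c\cdot\OPT$ queries in expectation, for every instance and every $w$ fixed in advance.

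\paragraph{Duality.}
The \emph{dual instance} has matroid $M^*$, intervals $-I_e$ and weights $-w_e$. Its minimum bases are the complements of the minimum bases of $M$, so it has the same certificates.

\section{Efficient Algorithm}
\label{sec:algorithm}

We develop ROSE in stages and assemble it in Section~\ref{sec:full}. Its guarantee is our main result.

\begin{theorem}[Competitive ratio]
\label{thm:main}
ROSE runs in polynomial time and is $(2-\sqrt3/4)$-competitive on every matroid.
\end{theorem}

Throughout, we use the constants
\[
\xi=\frac{\sqrt3-1}{2},\qquad a=1-2\xi=2\xi^2,\qquad b=1+\xi^2=1+\frac a2 .
\]
In this notation, the ratio in Theorem~\ref{thm:main} is $1+b/2$.

\subsection{Preprocessing}

\begin{definition}[Normal instance]
An instance with a basis $T$ is \emph{normal} if all its intervals are open and
\begin{equation}
\ell_g\le\ell_f\quad\text{and}\quad u_g\le u_f\qquad\text{for all } f\notin T \text{ and } g\in C(f,T)-f.
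\label{eq:normal}
\end{equation}
We call the elements of $T$ \emph{columns} and the other elements \emph{rows}.
\end{definition}

The dual of a normal instance is normal with basis $E\setminus T$, so duality exchanges rows and columns. The following reduction is essentially the preprocessing of~\cite{MMS17}.

\begin{lemma}[Reduction to normal instances]
\label{lem:pre}
In polynomial time, one can query a set $Q_0$ and construct a normal instance on a minor of $M$ whose optimum is $\OPT-|Q_0|$. A solution of this instance gives a solution of the original one without further queries.
\end{lemma}

\subsection{Neighborhoods and Forced Elements}

Fix a normal instance. Order its rows $f_1,\dots,f_m$ by nondecreasing lower limit and its columns $g_1,\dots,g_n$ by nonincreasing upper limit. The dual instance uses the same two lists. Break ties between true weights by a fixed order, reversed in the dual.

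Let $T_i$ be the minimum basis of $T\cup\{f_1,\dots,f_i\}$ under the true weights, and let $C_i=C(f_i,T_{i-1})$. Thus $T_0=T$, and $T_i$ is obtained from $T_{i-1}+f_i$ by removing the heaviest element of $C_i$.

\begin{definition}[Neighborhood]
A column $g_j\in C_i$ is \emph{stale} at step $i$ if $T_{i-1}-g_j$ does not span all of $g_{j+1},\dots,g_n$. The \emph{neighborhood} $N(f_i)$ consists of the columns $g\in C_i$ that are not stale and satisfy $u_g>\ell_{f_i}$. We write $N^*(g)$ for the neighborhood of $g$ in the dual instance.
\end{definition}

\begin{definition}[Forced element]
A row $f$ is \emph{forced} if $f\notin\spn\{e:w_e\le\ell_f\}$. A column $g$ is \emph{forced} if $g\in\spn\{e\ne g:w_e<u_g\}$.
\end{definition}

The two conditions are dual to each other, so an instance and its dual have the same forced elements. Neighborhoods and forced elements depend on $w$, but not on the algorithm's random choices.

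\begin{lemma}[Structure of normal instances]
\label{lem:structure}
The following statements and their duals hold.
\begin{enumerate}
\item[(a)] Every certificate contains every forced element.
\item[(b)] Stale columns are forced. The row $f_i$ is forced if and only if some element of $C_i-f_i$ has weight greater than $\ell_{f_i}$.
\item[(c)] If $f$ and $g$ are unforced and $g\in N(f)$, then every certificate contains $f$ or $g$.
\item[(d)] If $f$ is unforced and $g\in N(f)$, then $f\in N^*(g)$.
\end{enumerate}
\end{lemma}

Parts (a)--(c) are versions of the witness arguments in~\cite{EH14,MMS17}. Part (d) links the primal and dual runs, and it is the reason we exclude stale columns.

\subsection{The Sweep}

Algorithm~\ref{alg:sweep} computes $T_1,\dots,T_m$ in turn. Each column receives a random label $t_g$ and a capacity $\kappa_g\in\{1,2\}$ with $\E\kappa_g=b$. A set of rows is \emph{matchable} if each of its rows can be assigned to a column in its neighborhood without exceeding the capacities. For a set $B$ of rows, let $N(B)=\bigcup_{f\in B}N(f)$. A row $f_k$ is \emph{exposed} once some queried element of $C_k-f_k$ has weight greater than $\ell_{f_k}$. Exposed rows are forced, so they no longer count against the capacities.

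\begin{algorithm}[ht]
\caption{Sweep}
\label{alg:sweep}
\begin{algorithmic}[1]
\Statex \textbf{Input:} A normal instance. \quad \textbf{Output:} A minimum basis.
\State With probability $a$, set $x=0$. Otherwise draw $x$ uniformly from $[0,\xi]$.
\State Draw independent uniform labels $t_g\in[0,1]$ for $g\in T$. Set $\kappa_g=2$ if $t_g>1-x$, and $\kappa_g=1$ otherwise.
\State $R\gets\emptyset$
\For{$i=1$ to $m$}
  \State Compute $C_i$ and $N(f_i)$. Query any unqueried stale columns of $C_i$.
  \While{$f_i$ is unqueried}
    \State Remove all exposed rows from $R$.
    \If{$f_i$ is exposed}
      \State Query $f_i$.
    \ElsIf{all columns of $N(f_i)$ are queried}
      \State Leave the while loop. \Comment{Skip}
    \ElsIf{$R+f_i$ is matchable}
      \State Query $f_i$ and add it to $R$. \Comment{Rent}
    \Else
      \State Let $B$ be a minimal unmatchable subset of $R+f_i$.
      \State Query the unqueried column of $N(B)$ with the smallest label. \Comment{Buy}
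    \EndIf
  \EndWhile
  \While{$f_i$ is queried and some unqueried $g\in C_i$ has $u_g$ above all known weights on $C_i$}
    \State Query such a $g$ with the largest $u_g$. \label{line:finish}
  \EndWhile
  \State Obtain $T_i$ from $T_{i-1}+f_i$ by removing the heaviest element of $C_i$.
\EndFor
\State \Return $T_m$
\end{algorithmic}
\end{algorithm}

The sweep buys one column at a time and then reconsiders. It searches all of $N(B)$, because exposing any row of $B$ removes the reason to buy. Columns of capacity two come last in the search, a correlation that the analysis uses.

\begin{lemma}[Correctness of the sweep]
\label{lem:correct}
Algorithm~\ref{alg:sweep} runs in polynomial time and returns a basis certified by its queries. It queries an unforced row only by renting it, and an unforced column only by buying it.
\end{lemma}

\subsection{Full Algorithm}
\label{sec:full}

Algorithm~\ref{alg:rose} combines preprocessing with a random choice between the \emph{primal sweep} and the \emph{dual sweep}.

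\begin{algorithm}[ht]
\caption{ROSE}
\label{alg:rose}
\begin{algorithmic}[1]
\Statex \textbf{Input:} A matroid with uncertainty intervals. \quad \textbf{Output:} A minimum basis.
\State Reduce to a normal instance using Lemma~\ref{lem:pre}.
\State With probability $1/2$, run Algorithm~\ref{alg:sweep} on it. Otherwise run Algorithm~\ref{alg:sweep} on its dual and take the complement of the result.
\State \Return the corresponding basis of the original matroid.
\end{algorithmic}
\end{algorithm}

\section{Competitive Analysis}
\label{sec:analysis}

We bound the sum of the expected costs of the two sweeps. By duality, it suffices to understand their queries to unforced columns. The primal sweep buys such columns and the dual sweep rents them.

\begin{definition}[Unused allowance]
\label{def:lambda}
Let $J$ be any set of unforced columns. Let $P$ be the set of rows $f$ with $N(f)\cap J\ne\emptyset$, and let $K$ be the set of unforced rows in $P$. For $S\subseteq P$ and $A\subseteq J$, define
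\[
S[A]=\{f\in S:N(f)\cap J\subseteq A\},\qquad
\lambda(S)=\max_{A\subseteq J}\bigl(b\,|S[A]|-|A|\bigr).
\]
\end{definition}

If each row of $S$ may spend $b$ on its neighbors in $J$, and each column can absorb one unit, then $\lambda(S)$ is the amount that cannot be spent.

\begin{lemma}[Cost of renting]
\label{lem:rent}
The dual sweep queries at most $b|P|-\lambda(P)$ elements of $J$ in expectation.
\end{lemma}

\begin{lemma}[Cost of buying]
\label{lem:buy}
The primal sweep queries at most $\lambda(K)+\lambda(P)$ elements of $J$ in expectation.
\end{lemma}

Lemma~\ref{lem:buy} is the main technical step. A forced row can contribute to the purchase of a column with label $t$ only if no column with a smaller label exposes it. This has probability at most $1-t$. We bound the number of purchases by the average of $2\lambda$ over the surviving sets of rows, and then use supermodularity to interpolate between $K$ and $P$.

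When the two bounds are added, $\lambda(P)$ cancels. The expected numbers of queries in $J$ therefore sum to at most
\begin{equation}
b\,|P\setminus K|+b\,|K|+\lambda(K).
\label{eq:cancel}
\end{equation}
The first term charges $b$ to each forced row. The other terms involve only unforced elements. For a suitable $J$, we compare them with a fractional matching, which bounds $\OPT$ from below. This gives Theorem~\ref{thm:main}.

\begin{proposition}[Tightness]
\label{prop:tight}
There is an instance on a cycle of length four on which ROSE has ratio exactly $2-\sqrt3/4$.
\end{proposition}

\section{Related Work}
\label{sec:related}

\paragraph{Spanning trees and matroids under uncertainty.}
Our preprocessing and the cycle-by-cycle framework come from~\cite{MMS17}, which also gives a deterministic cut-by-cut algorithm. Ghasemi Nezhad~\cite{Gha26} chooses deterministically between an instance and its dual, according to the number of uncertain elements to be inserted. The deterministic ratio $2$ extends to matroids~\cite{EHK16}. Other work treats the computation of optimal certificates~\cite{EH14}, non-adaptive queries~\cite{MS19} and predictions~\cite{ELMS22}. For the related problem of sorting, randomization attains the ratio $3/2$ with unit costs~\cite{HL21}.

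\paragraph{Online matching and covering.}
Our guarantee is consistent with the lower bound $e/(e-1)$ for online vertex cover~\cite{WW15}, because a query algorithm can choose which side of the bipartite graph arrives online. Random labels on the offline side go back to the Ranking algorithm~\cite{KVV90}. Our proofs also use two classical tools: complementarity between the two sides of an assignment problem~\cite{Sha62}, and the decomposition of a bipartite graph by expansion known as the matching skeleton~\cite{GKK12}. We prove the forms that we need.

\section{Discussion}
\label{sec:discussion}

The optimal randomized ratio for minimum spanning trees with unit query costs lies between $3/2$ and $2-\sqrt3/4$. The improvement comes from reacting to answers in the middle of a batch of queries, and from paying for the search with the savings of the dual run.

\paragraph{Limitations.}
\begin{itemize}
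\item We do not close the gap. By Proposition~\ref{prop:tight}, a better analysis of ROSE cannot do so.
\item The guarantee is for unit query costs, whereas the bound of~\cite{MMS17} allows arbitrary costs. A random order saves little when one column carries most of the cost of a search.
\end{itemize}

\paragraph{Future work.}
\begin{itemize}
\item \emph{Lookahead.} ROSE ignores rows that have not yet been inserted. Lookahead gives the ratio $3/2$ for two rows~\cite{Gha26}, and it may combine with early stopping in general.
\item \emph{Search order.} The dual sweep meets the columns in a fixed order. A primal search that favors late columns could complement it better than a uniform one.
\end{itemize}

\appendix
\section{Proofs}
\label{app:proofs}

We use two standard facts. An element that is strictly heaviest on some circuit lies in no minimum basis. An element that is not spanned by the other elements of at most its weight lies in every minimum basis.

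\subsection{Reduction to normal instances (Lemma~\ref{lem:pre})}

\begin{proof}
Treat queried elements as singletons. Let $\epsilon>0$ be less than half the smallest gap between distinct current endpoints, counting known weights as endpoints. Put $e^-=\ell_e+\epsilon$ and $e^+=u_e-\epsilon$ for an open interval, and $e^-=e^+=w_e$ for a singleton. Let $T$ be the greedy basis for the lexicographic order of the pairs $(e^-,e^+)$.

Suppose that some circuit $C(f,T)$ contains an element $g$ with $g^+>f^+$, and choose $g$ to maximize $g^+$ on that circuit. Since $g$ precedes $f$ in the greedy order, we have $g^-<f^-\le f^+<g^+$, so $I_g$ is open. All other elements of the circuit have weight below $u_g$. Hence $g$ lies in no minimum basis if its weight is moved close to $u_g$. All elements of weight at most $\ell_g$ precede $g$ in the greedy order, so they do not span $g$. Hence $g$ lies in every minimum basis if its weight is moved close to $\ell_g$. It follows that every certificate contains $g$. Query $g$, add it to $Q_0$, and start again.

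At the end, $g^-\le f^-$ and $g^+\le f^+$ whenever $g\in C(f,T)$. For every consistent weight vector, a singleton in $T$ is therefore a lightest element of its fundamental cocircuit, and a singleton outside $T$ is a heaviest element of its fundamental circuit. Contract the former and delete the latter, one at a time. This preserves the inequalities and changes the minimum basis weight by a known constant. The resulting instance is normal, and adding the contracted elements to any of its minimum bases gives a minimum basis of $M$.

Finally, $Q$ is a certificate exactly when the minimum basis weight is affine on the relatively open box of vectors that agree with $w$ on $Q$. Indeed, if it is affine, then a basis attaining it at the interior point $w$ attains it throughout the box. The converse is immediate. Thus the certificates of the original instance are the supersets of $Q_0$ that restrict to certificates of the minor.
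\end{proof}

\subsection{Structure of normal instances (Lemma~\ref{lem:structure})}

\begin{proof}
For a row $f=f_i$, let $Z=\{e:w_e\le\ell_f\}$. The rows $f_i,\dots,f_m$ have weight greater than $\ell_f$, so $Z\subseteq T\cup\{f_1,\dots,f_{i-1}\}$. By the greedy rule, $T_{i-1}\cap Z$ spans $Z$.

\emph{(a)} Let $f$ be a forced row. If its weight is moved close to $\ell_f$, it lies in every minimum basis. If its weight is moved close to $u_f$, it is strictly heaviest on $C(f,T)$ by~\eqref{eq:normal}. So every certificate contains $f$. The claim for columns is dual.

\emph{(b)} Let $g_j$ be stale at step $i$, and let $g_k\notin\spn(T_{i-1}-g_j)$ with $k>j$. Then $g_k\notin T_{i-1}$, and $g_j\in C(g_k,T_{i-1})$. By minimality of $T_{i-1}$, every weight on this circuit is at most $w_{g_k}<u_{g_k}\le u_{g_j}$. Hence $g_j$ is forced. For the second claim, $f_i\in\spn Z=\spn(T_{i-1}\cap Z)$ holds exactly when $C_i-f_i\subseteq Z$.

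\emph{(c)} By (b), $g\in C_i-f\subseteq Z$, so $f$ lies in no minimum basis under $w$. Since $g$ is unforced and $\ell_f<u_g$, we have $g\notin\spn(Z-g)$. The circuit $C_i$ gives $g\in\spn(Z-g+f)$. Therefore $f\notin\spn(Z-g)$. Now move the weight of $f$ close to $\ell_f$ and the weight of $g$ close to $u_g$. The other elements of weight at most that of $f$ are then exactly $Z-g$, so $f$ lies in every minimum basis. Hence no certificate omits both $f$ and $g$.

\emph{(d)} Let $g=g_j$ and $L=\{g_j,\dots,g_n\}$. Let $Y$ be the greedy minimum basis of $M/L$. Just before $g_j$ is inserted in the dual instance, the current dual basis is the complement of $L\cup Y$. We have $u_g>\ell_f$, and the unforced element $f$ is not stale in the dual by (b). It remains to show that $f\notin L\cup Y$ and $g\in C(f,L\cup Y)$.

The independent set $X=L\cup(Y\cap Z)$ spans $Z$, so it spans $f$. Since $f\notin X$, this gives $f\notin L\cup Y$ and $C(f,L\cup Y)\subseteq X+f$. An element of $Y\cap Z$ is not spanned by the elements that precede it in the order of true weights, so it belongs to $T_{i-1}-g$. Since $g$ is not stale, $T_{i-1}-g$ also spans $L-g$. Thus $X-g\subseteq\spn(T_{i-1}-g)$. This span omits $f$, because $g\in C_i$. Hence $X-g$ does not span $f$, and $g\in C(f,L\cup Y)$.
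\end{proof}

\subsection{Correctness of the sweep (Lemma~\ref{lem:correct})}

\begin{proof}
We show by induction that the answers determine $T_i$ and that all rows of $T_i$ are queried. The set $R$ is always matchable. So the set $B$ in a buying step contains $f_i$, and $N(B)$ has an unqueried column. Every iteration of a while loop therefore makes a new query or ends the loop. Each takes polynomial time, using bipartite matching.

Suppose that $f_i$ is skipped. It is not exposed, so the queried elements of $C_i-f_i$ have weight at most $\ell_{f_i}$. The unqueried ones are non-stale columns outside $N(f_i)$, so their upper limits are at most $\ell_{f_i}$. Hence $f_i$ is known to be heaviest, and $T_i=T_{i-1}$. If $f_i$ is queried, the second while loop ends only when every unqueried element of $C_i$ is lighter than some queried one. Again the heaviest element is known.

Stale columns and exposed rows are forced by Lemma~\ref{lem:structure}(b). When $g$ is queried in line~\ref{line:finish}, it is a column and all other elements of $C_i$ have weight below $u_g$, so it is forced too.
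\end{proof}

\subsection{Cost of renting (Lemma~\ref{lem:rent})}

\begin{proof}
The elements of $J$ are unforced rows of the dual instance. The dual sweep queries them only by renting, and it never removes them from $R$. So the queried elements of $J$ can be assigned to their $N^*$-neighbors within capacities of mean $b$.

Fix $A\subseteq J$. By the dual of Lemma~\ref{lem:structure}(d), if $g\in J\setminus A$ and $f\in N^*(g)$, then $g\in N(f)$, and hence $f\in P\setminus P[A]$. The expected number of queries in $J$ is therefore at most $|A|+b(|P|-|P[A]|)$. Minimizing over $A$ proves the lemma.
\end{proof}

\subsection{Cost of buying (Lemma~\ref{lem:buy})}

We first record some properties of matching deficiency. For $\beta>0$, $S\subseteq P$ and a vector $\kappa$ of positive integers indexed by $J$, let
\[
h_\beta(S,\kappa)=\max_{A\subseteq J}\bigl(\beta|S[A]|-\kappa(A)\bigr).
\]
Then $\lambda(S)=h_b(S,\one)$, where $\one$ is the all-ones vector. Put $\delta=h_1$. By Hall's theorem, $\delta(S,\kappa)$ is the number of rows left over in a maximum assignment of $S$ to $J$. For $g\in J$, with unit vector $\chi_g$, put
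\[
o_g(S,\kappa)=\delta(S,\kappa)-\delta(S,\kappa+\chi_g)\in\{0,1\}.
\]
Checking each row and each column separately gives
\begin{align*}
|(S\cup S')[A\cup A']|+|(S\cap S')[A\cap A']|&\ge|S[A]|+|S'[A']|,\\
(\kappa\wedge\kappa')(A\cup A')+(\kappa\vee\kappa')(A\cap A')&\le\kappa(A)+\kappa'(A'),
\end{align*}
where $\wedge$ and $\vee$ denote coordinatewise minimum and maximum. Taking $A$ and $A'$ to be maximizers yields
\begin{equation}
h_\beta(S\cup S',\kappa\wedge\kappa')+h_\beta(S\cap S',\kappa\vee\kappa')\ge h_\beta(S,\kappa)+h_\beta(S',\kappa').
\label{eq:super}
\end{equation}
We use three consequences.
\begin{enumerate}
\item[(F1)] For $D$ disjoint from $S$, the increment $h_\beta(S\cup D,\kappa)-h_\beta(S,\kappa)$ is nonnegative. By~\eqref{eq:super}, it does not decrease when $\kappa$ decreases or when $S$ gains rows outside $D$.
\item[(F2)] By~\eqref{eq:super}, $o_g(S,\kappa)$ is nondecreasing in $S$. It is nonincreasing in $\kappa_g$, because $\delta$ is a maximum of affine functions of $\kappa_g$.
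\item[(F3)] We have $o_g(S,\one)=1$ exactly when $g$ lies in every maximizer defining $\delta(S,\one)$. The inequalities above show that maximizers are closed under intersection. So $A(S)=\{g\in J:o_g(S,\one)=1\}$ is itself a maximizer.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:buy}]
\emph{Step 1: A necessary condition for a purchase.}
Let $r=f_k\in P\setminus K$. By Lemma~\ref{lem:structure}(b), some element of $C_k-r$ has weight greater than $\ell_r$. If $N(r)$ contains such an element, fix one and call it $z(r)$. Otherwise that element is a stale column or a row of $T_{k-1}$, so $r$ is exposed before its while loop starts. In this case let $z(r)$ be an arbitrary fixed column. The sets $D_g=\{r:z(r)=g\}$, for $g\in T$, partition $P\setminus K$ and are not random. Define
\[
S_t=K\cup\bigcup_{g\in T:\ t_g\ge t}D_g .
\]
We claim that
\begin{equation}
\text{if } g\in J \text{ is bought, then } o_g(S_{t_g},\kappa)=1.
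\label{eq:necessary}
\end{equation}
Let $B$ be the minimal unmatchable set at the time of the purchase. No row of $B$ is exposed. So for each forced $r\in B\cap P$, the column $z(r)$ lies in $N(B)$ and is unqueried, which gives $t_{z(r)}\ge t_g$. Hence $B\cap P\subseteq S_{t_g}$.

Choose $f\in B$ with $g\in N(f)$. By minimality and Hall's theorem, $\kappa(N(B))=|B|-1$, and an assignment of $B-f$ fills all columns of $N(B)$. Its restriction to $J$ is thus a maximum assignment of $B\cap P$ to $J$. Raising $\kappa_g$ by one makes room for $f$. So $o_g(B\cap P,\kappa)=1$, and (F2) gives~\eqref{eq:necessary}.

\smallskip
\emph{Step 2: Conditioning on one label.}
Fix $t$ and $x$. For a column $g$, let $S_g^+=S_t\cup D_g$ and $S_g^-=S_t\setminus D_g$, and put
\[
c_g(t)=\delta(S_g^+,\one)-\delta(S_g^-,\one).
\]
For $g\in J$, let $\kappa^{g,k}$ be $\kappa$ with its $g$-th entry replaced by $k$. None of these objects depends on $t_g$. By (F1), $c_g(t)$ is a nonnegative integer that is nonincreasing in $t$. Define
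\[
q(t,x)=\sum_{g\in J}\E\,o_g(S_g^+,\kappa^{g,k}),\qquad
k=\begin{cases}1&\text{if } t\le1-x,\\2&\text{if } t>1-x,\end{cases}
\]
where expectations are over the labels. The variable $x$ has mass $a$ at zero and density $2$ on $(0,\xi]$. Conditioning on $t_g=t$ in~\eqref{eq:necessary} shows that the expected number $W$ of purchases in $J$ satisfies
\begin{equation}
W\le a\int_0^1q(t,0)\,dt+2\int_0^1\!\int_0^\xi q(t,x)\,dx\,dt .
\label{eq:W}
\end{equation}

Let $\Delta(t,x)=\E\,\delta(S_t,\kappa)\ge0$. Each column is independently in one of four states, according to whether $t_g\ge t$ and whether $t_g>1-x$. The function $\Delta$ is multilinear in the columns' state probabilities, so it is continuous and piecewise polynomial. Increasing $t$ moves probability from $D_g$ being present to being absent. Increasing $x$ moves probability from capacity one to capacity two at the label $1-x$. The product rule therefore gives
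\begin{equation}
-\partial_t\Delta(t,0)=\sum_{g\in T}\E\,c_g(t),\qquad
-\partial_x\Delta(t,x)=
\begin{cases}
\sum_{g\in J}\E\,o_g(S_g^+,\kappa^{g,1})&\text{if } t<1-x,\\[2pt]
\sum_{g\in J}\E\,o_g(S_g^-,\kappa^{g,1})&\text{if } t>1-x.
\end{cases}
\label{eq:derivatives}
\end{equation}
For $k=1,2$, let $p_k(t)=\sum_{g\in J}\Pr[c_g(t)\ge k]$. These functions are nonincreasing, and
\begin{equation}
p_1(t)+p_2(t)\le-\partial_t\Delta(t,0).
\label{eq:p}
\end{equation}

\smallskip
\emph{Step 3: The case $x=0$.}
We have $\E\,o_g(S_t,\one)=(1-t)\,\E\,o_g(S_g^+,\one)+t\,\E\,o_g(S_g^-,\one)$. Moreover,
\[
o_g(S_g^+,\one)-o_g(S_g^-,\one)=c_g(t)-\bigl[\delta(S_g^+,\one+\chi_g)-\delta(S_g^-,\one+\chi_g)\bigr]\le c_g(t),
\]
and the left side is at most one. Summing over $g\in J$ gives
\begin{equation}
q(t,0)\le\E|A(S_t)|+t\,p_1(t).
\label{eq:atom}
\end{equation}

\smallskip
\emph{Step 4: The case $x>0$.}
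If $t<1-x$, then $q(t,x)=-\partial_x\Delta(t,x)$. Now let $t>1-x$, and suppose that $o_g(S_g^+,\kappa^{g,2})=1$ while $o_g(S_g^-,\kappa^{g,1})=0$. By (F2),
\[
\delta(S_g^+,\kappa^{g,1})=\delta(S_g^+,\kappa^{g,3})+2\ge\delta(S_g^-,\kappa^{g,3})+2=\delta(S_g^-,\kappa^{g,1})+2 .
\]
Since $\one\le\kappa^{g,1}$, (F1) gives $c_g(t)\ge2$. Hence $q(t,x)\le-\partial_x\Delta(t,x)+p_2(t)$ for $t>1-x$. Integrating over $x$,
\begin{equation}
\int_0^\xi q(t,x)\,dx\le\Delta(t,0)+(t+\xi-1)^+\,p_2(t).
\label{eq:density}
\end{equation}

\smallskip
\emph{Step 5: Combining the cases.}
The function $\varphi(t)=at-2(t+\xi-1)^+$ has integral $a/2-\xi^2=0$ over $[0,1]$. It changes sign once, from positive to negative, at some point $t_0$. Since $p_2$ is nonincreasing,
\[
\int_0^1\varphi(t)\,p_2(t)\,dt=\int_0^1\varphi(t)\bigl(p_2(t)-p_2(t_0)\bigr)\,dt\ge0 .
\]
Substituting~\eqref{eq:atom} and~\eqref{eq:density} into~\eqref{eq:W} and using this inequality, we obtain
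\[
W\le\int_0^1\Bigl(a\,\E|A(S_t)|+2\Delta(t,0)+at\,\bigl(p_1(t)+p_2(t)\bigr)\Bigr)dt .
\]
By~\eqref{eq:p} and integration by parts, $\int_0^1t\,(p_1+p_2)\,dt\le\int_0^1\Delta(t,0)\,dt$. By (F3) and $2+a=2b$, every $S\subseteq P$ satisfies
\[
a|A(S)|+(2+a)\,\delta(S,\one)=2b\,\bigl|S[A(S)]\bigr|-2|A(S)|\le2\lambda(S).
\]
Therefore $W\le2\int_0^1\E\,\lambda(S_t)\,dt$.

Finally, let $P_0=K$ and $P_j=P_{j-1}\cup D_{g_j}$, so that $P_n=P$. Build $S_t$ from $K$ by adding its sets $D_{g_j}$ in order of $j$. Each set is added with probability $1-t$. By (F1), it then increases $\lambda$ by at most $\lambda(P_j)-\lambda(P_{j-1})$. Thus $\E\,\lambda(S_t)\le t\,\lambda(K)+(1-t)\,\lambda(P)$, and $W\le\lambda(K)+\lambda(P)$.
\end{proof}

\subsection{Competitive ratio (Theorem~\ref{thm:main})}

\begin{proof}
Correctness and running time follow from Lemmas~\ref{lem:pre} and~\ref{lem:correct}. It suffices to show that on a normal instance the expected costs of the two sweeps sum to at most $(2+b)\OPT$.

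Let $\Phi$ be the set of forced elements. Let $H$ be the bipartite graph on the unforced elements with an edge $fg$ whenever $g\in N(f)$. By Lemma~\ref{lem:structure}(d) and its dual, the dual instance defines the same graph.

Let every non-isolated row of $H$ divide one unit among its neighbors, so as to minimize $\sum_g\rho_g^2$, where $\rho_g$ is the load received by column $g$. Then each row sends only to its neighbors of minimum load. Call this minimum the \emph{level} of the row, and call $\rho_g$ the level of $g$. All non-isolated vertices have positive level. If $m_\rho$ rows and $n_\rho$ columns have level $\rho>0$, then $m_\rho=\rho\,n_\rho$. Multiplying the flow at level $\rho$ by $\min\{1,1/\rho\}$ gives a fractional matching. By Lemma~\ref{lem:structure}(a) and (c), every certificate contains $\Phi$ and a vertex cover of $H$. Hence
\begin{equation}
\OPT\ge|\Phi|+\sum_{\rho>0}\min\{m_\rho,n_\rho\}.
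\label{eq:opt}
\end{equation}

In Definition~\ref{def:lambda}, take $J$ to be the set of unforced columns of level at most $b$, including the isolated ones. Then $K$ consists of the non-isolated rows of $H$ of level at most $b$, and these rows send all their flow to $J$. So $|K|=\sum_{g\in J}\rho_g$, and $|K[A]|\le\sum_{g\in A}\rho_g$ for every $A\subseteq J$. The latter gives $\lambda(K)\le\sum_{g\in J}(b\rho_g-1)^+$. A column outside $J$ is queried at most once in each sweep. By~\eqref{eq:cancel}, the expected numbers of queries to unforced columns sum to at most
\[
b\,|\Phi\setminus T|+\sum_{\rho>0}n_\rho\Psi(\rho),\qquad\text{where}\quad
\Psi(\rho)=\begin{cases}b\rho+(b\rho-1)^+&\text{if }\rho\le b,\\2&\text{if }\rho>b.\end{cases}
\]

For the unforced rows, reverse the flow and multiply it by $1/\rho$ at level $\rho$. Now every non-isolated column sends one unit, and a row of level $\rho$ receives $1/\rho$. No neighbor of a column has a higher level than the column, so each column sends only to its neighbors of minimum load. These are the only properties of the flow used above. The same argument in the dual instance thus bounds the queries to unforced rows by $b\,|\Phi\cap T|+\sum_{\rho>0}m_\rho\Psi(1/\rho)$.

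Forced elements contribute $2|\Phi|$. The sum of the two expected costs is therefore at most
\[
(2+b)|\Phi|+\sum_{\rho>0}\bigl(n_\rho\Psi(\rho)+m_\rho\Psi(1/\rho)\bigr).
\]
We show that each summand is at most $(2+b)\min\{m_\rho,n_\rho\}$. By symmetry, assume $\rho\le1$. If $\rho<1/b$, the summand equals $bm_\rho+2m_\rho$. If $1/b\le\rho\le1$, then $n_\rho\le bm_\rho$, and the summand equals
\[
(2b-1)(m_\rho+n_\rho)\le(2b-1)(b+1)\,m_\rho\le(2+b)\,m_\rho ,
\]
where the last step uses $b^2\le3/2$. Together with~\eqref{eq:opt}, this gives the ratio $(2+b)/2=2-\sqrt3/4$.
\end{proof}

\subsection{Tightness (Proposition~\ref{prop:tight})}

\begin{proof}
Give one edge $f$ the interval $(1,4)$ and the weight $7/2$. Give each of the other three edges the interval $(0,3)$ and the weight $1/2$. The instance is normal with these three edges as $T$. The set $\{f\}$ is a certificate and the empty set is not, so $\OPT=1$. The primal sweep rents $f$ and stops. The dual sweep rents $\kappa_f$ of the other edges and then buys $f$, at expected cost $b+1$. The average is $1+b/2$.
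\end{proof}

\end{document}
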